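\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{The $2$-local homotopy types of gauge groups of rank $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the $SU(4)$-, $Sp(3)$- and $Spin(7)$-gauge groups over $S^4$ up to $2$-local homotopy equivalence. This completes the local classification in rank $3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $G$ be a simply-connected simple compact Lie group. Principal $G$-bundles over $S^4$ are indexed by the integers $k\in\Z\cong\pi_4(BG)$, and we write $\G_k$ for the group of automorphisms of the $k$-th bundle. By a theorem of Crabb and Sutherland \cite{cs}, the groups $\G_k$ fall into finitely many homotopy types. The problem of listing these types goes back to Kono \cite{kono}, who solved it for $SU(2)$. We write $\simeq_{(p)}$ for $p$-local homotopy equivalence and $(a,b)$ for the greatest common divisor.

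In rank $2$, the group $SU(3)$ was treated by Hamanaka and Kono \cite{hk}, and $Sp(2)$ by Theriault \cite{th-sp2}. For $G_2$, Kishimoto, Theriault and Tsutaya \cite{ktt} left a factor of $2$ undecided, and Kameko \cite{kameko} recently decided it.

The groups of rank $3$ are $SU(4)$, $Sp(3)$ and $Spin(7)$. For each of them the odd primes are understood and the prime $2$ has remained open. For $SU(4)$, Cutler and Theriault \cite{ct} proved that the local homotopy types of the loop spaces $\Omega\G_k$ are classified by $(k,60)$, but their result does not extend to $\G_k$ itself. For $Sp(3)$, Sutherland \cite{sutherland} showed that $(k,84)$ is a homotopy invariant of $\G_k$, and Cutler \cite{cutler} gave a classification which is complete except at $2$; see also \cite{kk}. For $Spin(7)$, Rea \cite{rea} showed that $(k,168)$ determines the local homotopy types of $\G_k$ and that $(k,84)$ is a homotopy invariant. We close all three gaps.

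\begin{theorem}\label{theorem:1.1}
Let $m=120$ for $G=SU(4)$, $m=84$ for $G=Sp(3)$, and $m=168$ for $G=Spin(7)$. Then $\G_k\simeq_{(p)}\G_{k'}$ for every prime $p$ if and only if $(k,m)=(k',m)$.
\end{theorem}

In particular, the $SU(4)$-gauge groups $\G_{60}$ and $\G_0$ are not homotopy equivalent, although by \cite{ct} their loop spaces are equivalent at every prime. The new content of Theorem~\ref{theorem:1.1} is the following $2$-local statement.

\begin{proposition}\label{proposition:1.2}
The following hold.
\begin{itemize}
\item[{\rm (1)}] For $G=SU(4)$, $\G_k\simeq_{(2)}\G_{k'}$ if and only if $(k,8)=(k',8)$.
\item[{\rm (2)}] For $G=Sp(3)$, $\G_k\simeq_{(2)}\G_{k'}$ if and only if $(k,4)=(k',4)$.
\item[{\rm (3)}] For $G=Spin(7)$, $\G_k\simeq_{(2)}\G_{k'}$ if and only if $(k,8)=(k',8)$.
\end{itemize}
\end{proposition}

We recall how Samelson products enter. By \cite{gottlieb}, there is a homotopy fiber sequence
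\[
\Omega^4G\longrightarrow\G_k\stackrel{h_k}{\longrightarrow}G\stackrel{\partial_k}{\longrightarrow}\Omega^3_0G,
\]
in which $h_k$ is the homomorphism given by restriction to one fiber. Let $i_3$ generate $\pi_3(G)$. By \cite{lang}, $\partial_k$ is adjoint to $k\langle i_3,1\rangle\in[\Sigma^3G,G]$, where $1$ is the identity map of $G$. The Samelson product $\langle i_3,1\rangle$ has finite order, and most of our work goes into the $2$-part of this order.

\begin{proposition}\label{proposition:1.3}
For $SU(4)$, the $2$-part of the order of $\langle i_3,1\rangle$ is $8$.
\end{proposition}

\begin{proposition}\label{proposition:1.4}
For $Sp(3)$, the $2$-part of the order of $\langle i_3,1\rangle$ is $4$.
\end{proposition}

\begin{proposition}\label{proposition:1.5}
For $Spin(7)$, the $2$-part of the order of $\langle i_3,1\rangle$ is $8$.
\end{proposition}

The odd part of the order is $15$ for $SU(4)$ by \cite{th-odd} and $21$ for $Sp(3)$ by \cite{cutler}. It is also $21$ for $Spin(7)$, because $BSpin(7)\simeq_{(p)}BSp(3)$ for odd $p$ by \cite{friedlander}. Hence we obtain the following.

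\begin{theorem}\label{theorem:1.6}
The orders of $\langle i_3,1\rangle$ for $SU(4)$, $Sp(3)$ and $Spin(7)$ are $120$, $84$ and $168$, respectively.
\end{theorem}

The order for $SU(n)$ equals $n(n^2-1)$ when $n=3,5$, and So \cite{so} suggested that this might hold for all $n>2$. Theorem~\ref{theorem:1.6} shows that it fails for $n=4$.

Our starting point is Kameko's idea in \cite{kameko}. The Samelson product for $G_2$ factors through $G_2/SU(2)$, whose top cell splits off after suspension. Kameko finds the missing factor of $2$ on that cell. To do so, he composes with a homotopy class on which the Samelson product can be computed independently, and he controls the degree of this class by a divisibility theorem for the Hurewicz map.

For $SU(4)$, we find the missing factor on the top cell of $SU(4)/SU(2)$. Two changes are needed. By \cite{ct}, no homotopy class can detect this factor, so we test on a product of two spheres. Moreover, the projection $SU(4)\to SU(4)/SU(2)$ annihilates some classes on the top cell, and we must bound this loss. For $Sp(3)$, we use a test map of odd degree to prove the opposite conclusion, that the top cell contributes nothing. The case of $Spin(7)$ is much easier.

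Section~\ref{sec:2} lists the homotopy groups that we use. In Section~\ref{sec:3}, we deduce Proposition~\ref{proposition:1.3} from Propositions~\ref{proposition:3.2} and \ref{proposition:3.3}, which are proved in Sections~\ref{sec:4} and \ref{sec:5}. Sections~\ref{sec:6} and \ref{sec:7} treat $Sp(3)$ and $Spin(7)$. In Section~\ref{sec:8}, we prove Proposition~\ref{proposition:1.2} and Theorem~\ref{theorem:1.1}.

\section{Homotopy groups}\label{sec:2}

We do not distinguish between a map and its homotopy class. We write $\eta_n$, $\nu_n$, $\sigma_n$ for the suspensions of the Hopf maps, and $\eta$, $\nu$, $\sigma$ for their stable classes. The following facts are in Toda's book \cite{toda}.

\begin{proposition}\label{proposition:2.1}
{\rm (1)} $\pi_{n+3}(S^n)\cong\Z/24$ is generated by $\nu_n$ for $n\geq5$. The stable $6$-stem is $\Z/2$, generated by $\nu^2$. The stable $7$-stem is $\Z/240$, generated by $\sigma$.\\
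{\rm (2)} $\pi_6(S^3)\cong\Z/12$, $\pi_{10}(S^3)\cong\Z/15$, $\pi_{13}(S^6)\cong\Z/60$ and $\pi_{15}(S^{10})=0$.\\
{\rm (3)} The kernel of stabilization on $\pi_{15}(S^7)$ is $\{0,\sigma'\circ\eta_{14}\}$, where $\sigma'\in\pi_{14}(S^7)$.
\end{proposition}

Besides Bott periodicity, we need the following groups from \cite{mt} and \cite{mimura}.

\begin{proposition}\label{proposition:2.2}
{\rm (1)} For $SU(4)$, we have
\[
\pi_8\cong\Z/24,\quad \pi_{10}\cong\Z/120\oplus\Z/2,\quad \pi_{12}\cong\Z/60,\quad \pi_{15}\cong\Z/72\oplus\Z/2.
\]
{\rm (2)} For $Spin(7)$, we have $\pi_6=0$, $\pi_7\cong\Z$ and $\pi_{10}\cong\Z/8$.\\
{\rm (3)} $\pi_6(SU(3))\cong\Z/6$ and $\pi_6(G_2)\cong\Z/3$.
\end{proposition}

When $\pi_n(G)\cong\Z$, we denote a generator by $\epsilon_n$. The next result is due to Bott \cite{bott}.

\begin{proposition}\label{proposition:2.3}
{\rm (1)} If $r,s\geq1$ and $t=r+s+1$, then $\langle\epsilon_{2r+1},\epsilon_{2s+1}\rangle$ is $r!\,s!$ times a generator of $\pi_{2t}(SU(t))\cong\Z/t!$.\\
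{\rm (2)} $\langle i_3,\epsilon_7\rangle$ has order $10$ in $\pi_{10}(Sp(2))$.\\
{\rm (3)} $\langle i_3,\epsilon_{11}\rangle$ has order $84$ in $\pi_{14}(Sp(3))\cong\Z/10080$.
\end{proposition}

For $\alpha\in\pi_n(G)$ and $\beta\in\pi_t(S^n)$, the composite $\alpha\circ\beta$ is adjoint to a composite $S^{t+1}\to S^{n+1}\to BG$ whose first map is $\Sigma\beta$. It is therefore additive in both variables, and it depends on $\beta$ only through $\Sigma\beta$. We also use the following standard observation.

\begin{lemma}\label{lemma:2.4}
Let $f\colon X\to G$ and $g\colon Y\to G$ be maps, and define $\mu\colon X\times Y\to G$ by $\mu(x,y)=f(x)g(y)$. If $k\langle i_3,f\rangle=0$ and $k\langle i_3,g\rangle=0$, then $k\langle i_3,\mu\rangle=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $f$ and $g$ lift through $h_k$. Since $h_k$ is a homomorphism, the product of the lifts is a lift of $\mu$.
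\end{proof}

\section{Proof of Proposition~\ref{proposition:1.3}}\label{sec:3}

In Sections~\ref{sec:3}--\ref{sec:5}, we put $G=SU(4)$. Let $e_1,\dots,e_4$ be the standard basis of $\C^4$. Let $SU(3)$ be the stabilizer of $e_1$, and let $H=SU(2)$ be the stabilizer of $e_1$ and $e_2$. Let $\rho\colon G\to SO(6)$ be the double covering given by a real form of $\Lambda^2\C^4$. Its restriction to $SU(3)$ is the underlying real representation of $\C^3=\C\{e_2,e_3,e_4\}$, and we identify $\R^6$ with this $\C^3$. Put
\[
q=(p_5,p_7)\colon G\to V:=S^5\times S^7,\qquad q(g)=(\rho(g)e_2,\ ge_1).
\]
Since $SU(3)$ acts transitively on $S^5$ with stabilizer $H$, the map $q$ identifies $G/H$ with $V$. The fibers of $p_5$ and $p_7$ are $Spin(5)=Sp(2)$ and $SU(3)$. From $\pi_4(Sp(2))\cong\Z/2$, $\pi_6(SU(3))\cong\Z/6$ and $\pi_4(G)=\pi_6(G)=0$, we get
\begin{equation}\label{eq:deg}
\deg(p_5\circ\epsilon_5)=\pm2,\qquad \deg(p_7\circ\epsilon_7)=\pm6.
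\end{equation}

We take for $i_3$ the inclusion of the copy of $SU(2)$ acting on $\C\{e_1,e_2\}$. It commutes with $H$. Hence, as in \cite{bott} and \cite{ct}, there is a map $\psi\colon\Sigma^3V\to G$ such that
\[
\langle i_3,1\rangle=\psi\circ\Sigma^3q.
\]
The two projections and the pinch map give a natural splitting
\[
\Sigma(X\times Y)\simeq\Sigma X\vee\Sigma Y\vee\Sigma(X\wedge Y).
\]
In particular, $\Sigma^3V\simeq S^8\vee S^{10}\vee S^{15}$. Let $s\colon S^{15}\to\Sigma^3V$ be the inclusion of the last summand. By Proposition~\ref{proposition:2.2}, the $2$-part of the order of $\psi$ divides $8$. This is the upper bound of \cite{ct}, and it remains to prove the lower bound.

We first compute a multiple of $\psi\circ s$. Put $\tau=\langle\epsilon_7,\epsilon_5\rangle\in\pi_{12}(G)$.

\begin{proposition}\label{proposition:3.1}
There is an odd integer $u$ such that $12(\psi\circ s)-u(\tau\circ\nu_{12})$ has odd order in $\pi_{15}(G)$.
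\end{proposition}

\begin{proof}
Define $\mu\colon S^7\times S^5\to G$ by $\mu(b,a)=\epsilon_7(b)\epsilon_5(a)$. Let $s'\colon S^{15}\to\Sigma^3(S^7\times S^5)$ be the inclusion of the top summand. We compute $\langle i_3,\mu\rangle\circ s'$ in two ways.

With $[x,y]=xyx^{-1}y^{-1}$, we have the identity
\[
[x,yz]=[x,y]\cdot[y,[x,z]]\cdot[x,z].
\]
Substitute $i_3$, $\epsilon_7$, $\epsilon_5$ for $x$, $y$, $z$. The first and last factors factor through the projections of $S^7\times S^5$, so they vanish on $s'$. Hence
\[
\langle i_3,\mu\rangle\circ s'=\pm\langle\epsilon_7,\langle i_3,\epsilon_5\rangle\rangle.
\]
Since $\pi_8(Sp(2))=0$, the map $p_{5*}\colon\pi_8(G)\to\pi_8(S^5)$ is injective. It is thus an isomorphism of cyclic groups of order $24$. By \eqref{eq:deg}, $\epsilon_5\circ\nu_5$ generates $2\pi_8(G)$. By Proposition~\ref{proposition:2.3}, so does $\langle i_3,\epsilon_5\rangle$. Therefore $\langle i_3,\epsilon_5\rangle$ is an odd multiple of $\epsilon_5\circ\nu_5$, and $\langle i_3,\mu\rangle\circ s'$ is an odd multiple of $\tau\circ\nu_{12}$.

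On the other hand, $\langle i_3,\mu\rangle\circ s'=\psi\circ\zeta$, where
\[
\zeta=\Sigma^3(q\circ\mu)\circ s'\in\pi_{15}(\Sigma^3V)\cong\pi_{15}(S^8)\oplus\pi_{15}(S^{10})\oplus\pi_{15}(S^{15}).
\]
The middle group is zero. The last component of $\zeta$ is the degree of $q\circ\mu$ up to sign, and this is $\pm12$ by \eqref{eq:deg}. Let $\theta$ be the first component. The map $p_5\circ\mu$ is the composite of $1\times(p_5\circ\epsilon_5)$ with the map $S^7\times S^5\to S^5$ sending $(b,v)$ to $\rho(\epsilon_7(b))v$. By the naturality of the splitting, $\theta=\pm2\Sigma^2\theta_0$, where $\theta_0\in\pi_{13}(S^6)\cong\Z/60$ is the Hopf construction on the latter map. So $30\,\Sigma\theta=0$ in $\pi_{16}(S^9)\cong\Z/240$, which means that $\Sigma\theta$ is a multiple of $8\sigma_9$. Since $24\pi_8(G)=0$, the composite $\psi|_{S^8}\circ\theta$ has odd order. The proposition now follows from
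\[
\psi\circ\zeta=\psi|_{S^8}\circ\theta\pm12(\psi\circ s).\qedhere
\]
\end{proof}

Let $j\colon V\to C(q)$ be the inclusion into the mapping cone of $q$. Let
\[
h\colon\pi_{12}(G)\to\pi_{12}(SU(6))\cong\Z/720
\]
be induced by the inclusion. Since $\pi_{12}(G)\cong\Z/60$, the image of $h$ lies in $12\cdot\Z/720$. We postpone the proofs of the next two propositions.

\begin{proposition}\label{proposition:3.2}
For every map $\chi\colon\Sigma^3C(q)\to G$, there are $\alpha\in\pi_{12}(G)$ and $\beta\in\pi_{14}(G)$ such that
\[
\chi\circ\Sigma^3j\circ s=2\alpha\circ\nu_{12}+\beta\circ\eta_{14}.
\]
\end{proposition}

\begin{proposition}\label{proposition:3.3}
Let $\alpha\in\pi_{12}(G)$ and $\beta\in\pi_{14}(G)$. If $\alpha\circ\nu_{12}+\beta\circ\eta_{14}$ has odd order, then $h(\alpha)$ is divisible by $8$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{proposition:1.3}]
Suppose that $4l\langle i_3,1\rangle=0$ for an odd integer $l$. Then $4l\psi$ extends over $\Sigma^3C(q)$. By Proposition~\ref{proposition:3.2},
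\[
4l(\psi\circ s)=2\alpha\circ\nu_{12}+\beta\circ\eta_{14}
\]
for some $\alpha$ and $\beta$. Multiplying by $3$ and applying Proposition~\ref{proposition:3.1}, we see that
\[
(lu\tau-6\alpha)\circ\nu_{12}+\beta\circ\eta_{14}
\]
has odd order. By Proposition~\ref{proposition:3.3}, $h(lu\tau-6\alpha)$ is divisible by $8$. Now $h(6\alpha)$ is divisible by $8$ and $lu$ is odd, so $h(\tau)$ is divisible by $8$. But by Proposition~\ref{proposition:2.3}, $h(\tau)$ is $3!\,2!=12$ times a generator of $\Z/720$. This is a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{proposition:3.2}}\label{sec:4}

The bundle $q\colon G\to V$ is the sphere bundle of $\xi=G\times_H\C\{e_3,e_4\}$. Thus $C(q)$ is the Thom space of $\xi$, and $j$ is the zero section. The formula
\[
(w,[g,w'])\longmapsto\bigl(q(g),\ \rho(g)(we_2+w')\bigr)\qquad(w\in\C,\ w'\in\C\{e_3,e_4\})
\]
defines an isomorphism of real vector bundles $\C\oplus\xi\cong V\times\R^6$. Hence $\Sigma^2C(q)\cong S^6\wedge V_+$, and
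\[
\Sigma^3C(q)\simeq S^7\vee S^{12}\vee S^{14}\vee S^{19},
\]
where the projection to $S^7$ is induced by $V_+\to S^0$. No Whitehead product contributes to $\pi_{15}$ of this wedge. So we may write
\[
\Sigma^3j\circ s=(\gamma,\ a\nu_{12},\ b\eta_{14})\in\pi_{15}(S^7)\oplus\pi_{15}(S^{12})\oplus\pi_{15}(S^{14}).
\]

\begin{lemma}\label{lemma:4.1}
The integer $a$ is even.
\end{lemma}

\begin{proof}
We use mod $2$ cohomology. In $H^*(G)=\Lambda(x_3,x_5,x_7)$, we have $\Sq^4x_3=0$, $\Sq^2x_5=0$ and $\Sq^4x_5=0$. Hence $\Sq^4(x_3x_5)=0$. Let $Z$ be the mapping cone of $\Sigma^3j\circ s$. The connecting map $\Sigma^3C(q)\to\Sigma^4G$ extends over $Z$. It is surjective on $H^{12}$ because $H^9(V)=0$. So the generator of $H^{12}(Z)$ is pulled back from $\Sigma^4(x_3x_5)$, and $\Sq^4$ annihilates it. Since $\Sq^4$ detects $\nu$, the integer $a$ is even.
\end{proof}

\begin{lemma}\label{lemma:4.2}
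The class $\gamma$ is stably trivial.
\end{lemma}

\begin{proof}
For $z\in S^1\subset\C$ and $x=ge_1\in S^7$, put
\[
\phi(z,x)=\rho(g)\,z\,\rho(g)^{-1}\in SO(6),
\]
where $z$ acts on $\C^3$ as a scalar. This does not depend on the choice of $g$, since $\rho(SU(3))$ commutes with scalars. The zero section followed by the projection to $S^6$ is the map
\[
e\colon S^2\wedge V_+\to S^6,\qquad e(tz,v,x)=t\,\phi(z,x)v\quad(t\geq0),
\]
where $S^2$ and $S^6$ are the one-point compactifications of $\C$ and $\R^6$.

Let $\kappa_n\colon S^n=\R^n\cup\{\infty\}\to\Sigma(S^{n-1}_+)$ be the collapse map $y\mapsto(|y|,y/|y|)$. It is $O(n)$-equivariant. Its composite with the projection to $\Sigma S^{n-1}$ is a homotopy equivalence, and its composite with the projection to $\Sigma S^0$ is null homotopic. From now on we work stably, and we omit suspensions and permutations of smash factors. The map $\kappa_6\wedge\kappa_8$, followed by $V_+\to V$, has degree $\pm1$ on the top cell and is annihilated by both projections of $V$. It therefore equals $\pm s$, and
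\[
\gamma=\pm e\circ(1\wedge\kappa_6\wedge\kappa_8).
\]

Define $A\colon S^1\times S^5\times S^7\to S^5$ and $\Phi\colon(S^1\times S^7)_+\wedge S^6\to S^6$ by
\[
A(z,v,x)=\phi(z,x)v,\qquad\Phi(z,x,y)=\phi(z,x)y.
\]
The definitions give
\[
\kappa_6\circ e=A_+\circ(\kappa_2\wedge1\wedge1),\qquad A_+\circ(1\wedge\kappa_6\wedge1)=\kappa_6\circ\Phi.
\]
Hence
\[
\kappa_6\circ\gamma=\pm A_+\circ(\kappa_2\wedge\kappa_6\wedge\kappa_8)=\pm\kappa_6\circ\Phi\circ(\kappa_2\wedge\kappa_8\wedge1).
\]
Since $\kappa_6$ has a left homotopy inverse, we obtain $\gamma=\pm\Phi\circ(\kappa_2\wedge\kappa_8\wedge1)$.

The stable class of $\Phi$ depends only on the homotopy class of $\phi$ as a map into the stable group $SO$. Put $\widetilde\phi(z,x)=\phi(z,x)\phi(z,e_1)^{-1}$. This map is constant on $S^1\vee S^7$, so it defines an element of $\pi_8(SO(6))$. Since $\phi(-z,x)=-\phi(z,x)$, we have $\widetilde\phi(-z,x)=\widetilde\phi(z,x)$. Thus $\widetilde\phi$ factors through the self-map $(z,x)\mapsto(z^2,x)$ of $S^1\wedge S^7$, which has degree $2$. It follows that $\widetilde\phi$ vanishes in $\pi_8(SO)\cong\Z/2$. So $\phi$ is homotopic in $SO$ to a map that does not depend on $x$. Consequently, $\Phi$ factors stably through the map induced by $S^7_+\to S^0$. This map annihilates $\kappa_8$, and therefore $\gamma$ is stably trivial.
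\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:3.2}]
We have
\[
\chi\circ\Sigma^3j\circ s=\chi|_{S^7}\circ\gamma+a\,\chi|_{S^{12}}\circ\nu_{12}+b\,\chi|_{S^{14}}\circ\eta_{14}.
\]
By Lemma~\ref{lemma:4.2} and Proposition~\ref{proposition:2.1}(3), $\gamma$ is $0$ or $\sigma'\circ\eta_{14}$. So the first term lies in $\pi_{14}(G)\circ\eta_{14}$. By Lemma~\ref{lemma:4.1}, the coefficient $a$ is even.
\end{proof}

\section{Proof of Proposition~\ref{proposition:3.3}}\label{sec:5}

Following the method of Hamanaka and Kono \cite{hk}, we lift the problem to $T=SU/SU(4)$. Let $\delta\colon\pi_{n+1}(T)\to\pi_n(G)$ be the connecting homomorphism.

After multiplying $\alpha$ and $\beta$ by an odd integer, we may assume that $\alpha\circ\nu_{12}+\beta\circ\eta_{14}=0$. The even homotopy groups of $SU$ vanish. Hence $\alpha=\delta\widetilde\alpha$ and $\beta=\delta\widetilde\beta$ for some $\widetilde\alpha\in\pi_{13}(T)$ and $\widetilde\beta\in\pi_{15}(T)$, and $\delta$ is injective on $\pi_{16}(T)$. Therefore
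\begin{equation}\label{eq:rel}
\widetilde\alpha\circ\nu_{13}+\widetilde\beta\circ\eta_{15}=0.
\end{equation}
Let $a\in\Z\cong H_{13}(T;\Z)$ be the Hurewicz image of $\widetilde\alpha$. The projection $T\to SU/SU(6)$ is an isomorphism on $H_{13}$, and $\pi_{13}(SU/SU(6))\cong\Z$ maps onto $\pi_{12}(SU(6))$. So $h(\alpha)$ is $a$ times a generator. Since $h(\alpha)\in12\cdot\Z/720$, the integer $a$ is divisible by $4$. We must show that it is divisible by $8$.

The inclusion of $P=\Sigma(\C P^\infty/\C P^3)$ in $T$ is $19$-connected \cite{james}. Let
\[
X=(S^{12}\vee S^{14})\cup_{\nu_{12}+\eta_{14}}e^{16}.
\]
By \eqref{eq:rel}, $\widetilde\alpha$ and $\widetilde\beta$ extend to a map $f\colon\Sigma X\to P$. Let $L$ be the Hopf line bundle, and put $y=c_1(L)$. Use the suspension isomorphisms to regard $f^*$ as a map from the cohomology and $K$-theory of $\C P^\infty/\C P^3$ to those of $X$. Then $f^*$ sends $y^6$, $y^7$, $y^8$ to $a$, $b$, $c$ times generators, for some integers $b$ and $c$.

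The complex $e$-invariants of $\eta$ and $\nu$ are $1/2$ and $\pm1/12$ \cite{adams}. Hence, if $(A,B,C)$ are the components in degrees $12$, $14$, $16$ of the Chern character of an element of $\widetilde K(X)$, then
\[
C\pm A/12-B/2\in\Z.
\]
We apply this to $f^*(L-1)^4$ and $f^*(L-1)^5$. We have
\begin{align*}
\ch(L-1)^4&=y^4+2y^5+\tfrac{13}{6}y^6+\tfrac{5}{3}y^7+\tfrac{81}{80}y^8+\cdots,\\
\ch(L-1)^5&=y^5+\tfrac{5}{2}y^6+\tfrac{10}{3}y^7+\tfrac{25}{8}y^8+\cdots,
\end{align*}
so
\[
\frac{81c}{80}\pm\frac{13a}{72}-\frac{5b}{6}\in\Z,\qquad
\frac{25c}{8}\pm\frac{5a}{24}-\frac{5b}{3}\in\Z.
\]
Since $4$ divides $a$, the first relation shows that $8$ divides $c$. The second relation then shows that $8$ divides $a$. \qed

\section{Proof of Proposition~\ref{proposition:1.4}}\label{sec:6}

In this section, we put $G=Sp(3)$. We recall its cell structure from \cite{james}. Let $Q_n\subset Sp(n)$ be the quasi-projective space, which has cells in dimensions $3,7,\dots,4n-1$. In $Q_n/Q_{n-2}$, the top cell is attached by $\pm n\nu$. Put $Q=Q_3$. The Pontryagin ring $H_*(G;\Z)=\Lambda(y_3,y_7,y_{11})$ is generated by primitive classes coming from $Q$. The remaining cells of $G$ are products of cells of $Q$, in dimensions $10$, $14$, $18$ and $21$.

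Let $G'$ be the $18$-skeleton of $G$, and let $\iota\colon Q\to G$ and $\iota'\colon G'\to G$ be the inclusions. By Miller's splitting \cite{miller}, $\iota$ and $\iota'$ have stable left inverses $r$ and $r'$, and the pinch map $\pi\colon G\to S^{21}$ has a stable right inverse. (Miller's splitting was first applied to this type of problem in \cite{ct}.) We use the following result of Kishimoto and Kono \cite[Theorem 1.2]{kk}.

\begin{proposition}\label{proposition:6.1}
The Samelson product $\langle i_3,\iota\rangle$ has order $84$.
\end{proposition}

We pass from $Q$ to $G'$, and then from $G'$ to $G$. Put $F=G'/Q=S^{10}\cup e^{14}\cup e^{18}$ and $T=Sp/Sp(3)$.

\begin{lemma}\label{lemma:6.2}
We have $[\Sigma^4F,T]_{(2)}=0$.
\end{lemma}

\begin{proof}
We localize at $2$. The space $T$ is $14$-connected, so all groups below are in the stable range. Its $26$-skeleton is $Q_6/Q_3=S^{15}\cup e^{19}\cup e^{23}$. In $H^*(Sp;\Z/2)$, we have
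\[
\Sq^{4j}x_{4i-1}=\binom{2i-1}{2j}x_{4i+4j-1}.
\]
Hence, in the cohomology of $T$ and of $F$,
\[
\Sq^4x_{15}=x_{19},\qquad\Sq^8x_{15}=x_{23},\qquad\Sq^4(x_3x_7)=x_3x_{11},\qquad\Sq^8(x_3x_7)=0.
\]
The formulas for $\Sq^4$ show that the $19$-skeleta of $T$ and $\Sigma^5F$ can both be identified with $Y=S^{15}\cup_\nu e^{19}$. Thus
\[
\Sigma^5F\simeq Y\cup_\alpha e^{23},\qquad Q_6/Q_3\simeq Y\cup_\beta e^{23}
\]
for some $\alpha,\beta\in\pi_{22}(Y)$.

Consider the exact sequence
\[
\pi_{22}(S^{15})\to\pi_{22}(Y)\to\pi_{22}(S^{19})\stackrel{\nu}{\longrightarrow}\pi_{21}(S^{15}).
\]
Since $\nu^2$ has order $2$, the image of the middle map is generated by $2\nu$. The top cell of $Q_6/Q_4$ is attached by $\pm6\nu$, so $\beta$ maps to an odd multiple of $2\nu$. The multiplication $Q_3\times Q_2\to G'$ induces a homology isomorphism $S^{11}\wedge Q_2\to F/S^{10}$, and the top cell of $Q_2$ is stably attached by $\pm2\nu$. So $\alpha$ also maps to an odd multiple of $2\nu$. Writing $\sigma$ for the image of the generator of $\pi_{22}(S^{15})$, we conclude that $\pi_{22}(Y)$ is generated by $\beta$ and $\sigma$, and that
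\[
\alpha=d\beta+d'\sigma\qquad\text{with $d$ odd.}
\]

The value of $\Sq^8$ on the bottom class of the mapping cone defines a homomorphism $\pi_{22}(Y)\to\Z/2$. It takes the value $1$ on $\sigma$ and on $\beta$, and the value $0$ on $\alpha$. Hence $d'$ is odd. It follows that $\pi_{22}(T)=\pi_{22}(Y)/(\beta)$ is generated by the image of $\alpha$. So the first map in the exact sequence
\[
[Y,T]\stackrel{\alpha^*}{\longrightarrow}\pi_{22}(T)\to[\Sigma^4F,T]\to[S^{14}\cup e^{18},T]
\]
is surjective. The last group is zero, because $\pi_{14}(T)=0$ and $\pi_{18}(T)=\pi_{18}(Y)=0$.
\end{proof}

\begin{proposition}\label{proposition:6.3}
There is an odd integer $l$ such that $4l\langle i_3,\iota'\rangle=0$.
\end{proposition}

\begin{proof}
For a complex $X$, the projection $p\colon Sp\to T$ gives a natural exact sequence
\[
[\Sigma^4X,Sp]\stackrel{p_*}{\longrightarrow}[\Sigma^4X,T]\stackrel{\delta}{\longrightarrow}[\Sigma^3X,G]\to[\Sigma^3X,Sp].
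\]
Since $Sp$ is homotopy commutative, $\langle i_3,\iota'\rangle=\delta J$ for some $J\in[\Sigma^4G',T]$. By Proposition~\ref{proposition:6.1}, the restriction of $84J$ to $\Sigma^4Q$ equals $p_*x_0$ for some $x_0\in[\Sigma^4Q,Sp]$. As $Sp$ is an infinite loop space and $Q$ is a stable retract of $G'$, the class $x_0$ extends to a class $x\in[\Sigma^4G',Sp]$. Then $84J-p_*x$ comes from $[\Sigma^4F,T]$, so it has odd order by Lemma~\ref{lemma:6.2}. Applying $\delta$, we see that $84\langle i_3,\iota'\rangle$ has odd order.
\end{proof}

\begin{proposition}\label{proposition:6.4}
If $k\langle i_3,\iota'\rangle=0$, then $3k\langle i_3,1\rangle=0$.
\end{proposition}

\begin{proof}
By hypothesis, $k\langle i_3,1\rangle=\omega\circ\Sigma^3\pi$ for some $\omega\in\pi_{24}(G)$. We show that $3\omega=0$. Let $\mu\colon Q\times G'\to G$ be the multiplication. Since $Q\subset G'$, Lemma~\ref{lemma:2.4} gives $\omega\circ\Sigma^3(\pi\circ\mu)=0$. The map $\pi\circ\mu$ is constant on $Q\vee G'$, so it induces a map $\bar\mu\colon Q\wedge G'\to S^{21}$. The quotient map $Q\times G'\to Q\wedge G'$ has a section after suspension. Hence $\omega\circ\Sigma^3\bar\mu=0$, and $\omega$ extends over the mapping cone $C$ of $\Sigma^3\bar\mu$.

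Apart from the base point, $C$ has one cell of dimension $10$ and further cells of dimension at least $14$. Since $\pi_{10}(G)=0$, the extension factors through the $13$-connected complex $C/S^{10}$. So $\omega$ factors through the natural map $j\colon S^{24}\to C/S^{10}$, and it suffices to prove $3j=0$. By the Freudenthal theorem, it suffices to prove this stably.

Consider the stable composite
\[
S^{21}\longrightarrow G\stackrel{\Delta}{\longrightarrow}G\wedge G\stackrel{r\wedge r'}{\longrightarrow}Q\wedge G'\stackrel{\bar\mu}{\longrightarrow}S^{21},
\]
where the first map is a right inverse of $\pi$ and $\Delta$ is the reduced diagonal. The coproduct of $y_3y_7y_{11}$ is
\[
(y_3\otimes1+1\otimes y_3)(y_7\otimes1+1\otimes y_7)(y_{11}\otimes1+1\otimes y_{11}).
\]
Since $H_*(G;\Z)$ is graded commutative, the multiplication sends each of the eight terms in the expansion to $y_3y_7y_{11}$. The map $r_*$ fixes $y_3$, $y_7$, $y_{11}$, and it annihilates their products for degree reasons. The map $r'_*$ is the identity below degree $21$. So exactly three terms survive, namely those whose left factor is a single generator. The composite therefore has degree $3$. Since $j\circ\Sigma^3\bar\mu=0$, we obtain $3j=0$ stably.
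\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.4}]
By Propositions~\ref{proposition:6.3} and \ref{proposition:6.4}, an odd multiple of $4$ annihilates $\langle i_3,1\rangle$. By Proposition~\ref{proposition:6.1}, the order of $\langle i_3,1\rangle$ is divisible by $4$.
\end{proof}

\section{Proof of Proposition~\ref{proposition:1.5}}\label{sec:7}

In this section, we put $G=Spin(7)$. The spin representation gives a fiber bundle $G_2\to G\stackrel{p}{\to}S^7$. Since $\pi_6(G_2)\cong\Z/3$ and $\pi_6(G)=0$, the map $p\circ\epsilon_7$ has degree $\pm3$.

\begin{proposition}\label{proposition:7.1}
The Samelson product $\langle i_3,\epsilon_7\rangle$ generates $\pi_{10}(G)\cong\Z/8$.
\end{proposition}

\begin{proof}
The inclusion $i\colon Sp(2)=Spin(5)\to G$ is an isomorphism on $\pi_3$. The spin representation of $G$ restricts to the standard representation of $Sp(2)$, so $p\circ i$ is the usual bundle projection $Sp(2)\to S^7$ with fiber $S^3$. Let $\epsilon'$ generate $\pi_7(Sp(2))$. Since $\pi_6(S^3)\cong\Z/12$ and $\pi_6(Sp(2))=0$, the map $p\circ i\circ\epsilon'$ has degree $\pm12$. Hence $i\circ\epsilon'=\pm4\epsilon_7$.

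By Proposition~\ref{proposition:2.3}, $\langle i_3,\epsilon'\rangle$ has order $10$. The group $\pi_{10}(S^3)$ has odd order, so $p\circ i\circ\langle i_3,\epsilon'\rangle\neq0$. Therefore $4\langle i_3,\epsilon_7\rangle=\pm i\circ\langle i_3,\epsilon'\rangle$ is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.5}]
Proposition~\ref{proposition:7.1} gives the lower bound. For the upper bound, which also underlies Rea's result \cite{rea}, we use the fact that the $2$-part of the order of $\langle i_3,1\rangle$ for $G_2$ divides $8$ \cite{ktt}. The product $\mu\colon S^7\times G_2\to G$ of $\epsilon_7$ and the inclusion is a $2$-local homotopy equivalence. By Lemma~\ref{lemma:2.4}, an odd multiple of $8$ annihilates $\langle i_3,\mu\rangle$. Hence $8\langle i_3,1\rangle$ vanishes $2$-locally.
\end{proof}

\section{Proof of Proposition~\ref{proposition:1.2}}\label{sec:8}

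Homotopy groups separate all of the types except for one pair.

\begin{proposition}\label{proposition:8.1}
{\rm (1)} For $G=SU(4)$, the group $\pi_4(\G_k)$ has order $2\cdot(k,12)$.\\
{\rm (2)} For $G=Sp(3)$, the group $\pi_{10}(\G_k)$ has order $120\cdot(k,84)$.\\
{\rm (3)} For $G=Spin(7)$, we have $\pi_6(\G_k)\cong\Z/(k,8)$.
\end{proposition}

\begin{proof}
Take $n=5$, $11$ and $7$, respectively. Then $\pi_n(G)\cong\Z$ and $\pi_{n-1}(G)=0$, so $\pi_{n-1}(\G_k)$ is the quotient of $\pi_{n+3}(G)$ by the subgroup generated by $k\langle i_3,\epsilon_n\rangle$. Apply Propositions~\ref{proposition:2.3} and \ref{proposition:7.1}.
\end{proof}

Parts (1) and (2) go back to \cite{sutherland}. It remains to separate $\G_4$ from $\G_0$ for $G=SU(4)$. As in \cite{kameko}, we study the maps into $\G_4$ that an equivalence would produce. Here $\pi_3(\G_4)$ has rank $2$, so an additional step is needed.

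\begin{lemma}\label{lemma:8.2}
The class $\epsilon_7\circ\eta_7\in\pi_8(SU(4))$ is nonzero.
\end{lemma}

\begin{proof}
Otherwise there is a complex vector bundle $E$ of rank $4$ over $S^8\cup_\eta e^{10}$ which restricts to a generator of $\widetilde K(S^8)$. Since $c_5(E)=0$ and all products vanish, $\ch_5(E)=0$. This contradicts the fact that the $e$-invariant of $\eta$ is $1/2$.
\end{proof}

\begin{lemma}\label{lemma:8.3}
A self-map $f$ of $SU(4)_{(2)}$ which is an isomorphism on $\pi_3$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We localize at $2$. Under Bott periodicity, the inclusion $\Sigma\C P^3\to SU$ corresponds to $L-1\in\widetilde K(\C P^3)_{(2)}$. The composite
\[
\Sigma\C P^3\to SU(4)\stackrel{f}{\longrightarrow}SU(4)\to SU
\]
corresponds to an element $\sum_{n=1}^3a_n(L^n-1)$ with $a_n\in\Z_{(2)}$. Comparing Chern characters, we see that $f^*x_{2j+1}=(\sum_na_nn^j)x_{2j+1}$ for $j=1,2,3$. These three coefficients are congruent modulo $2$, and the first is odd. So $f$ is an isomorphism in mod $2$ cohomology.
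\end{proof}

\begin{proposition}\label{proposition:8.4}
For $G=SU(4)$, we have $\G_4\not\simeq_{(2)}\G_0$.
\end{proposition}

\begin{proof}
We localize at $2$ and suppose that $\G_4\simeq\G_0$. Since $G$ is a retract of $\G_0$, there is a map $\varphi\colon G\to\G_4$ with a left homotopy inverse. In particular, $\varphi\circ i_3$ is not divisible by $2$ in $\pi_3(\G_4)$. Let $\lambda\colon\pi_{n+4}(G)\to\pi_n(\G_4)$ be induced by $\Omega^4G\to\G_4$. We have an exact sequence
\[
\pi_7(G)\stackrel{\lambda}{\longrightarrow}\pi_3(\G_4)\stackrel{h_{4*}}{\longrightarrow}\pi_3(G)\to0.
\]
Moreover, $\lambda\colon\pi_8(G)\to\pi_4(\G_4)$ is injective, because $4\langle i_3,\epsilon_5\rangle$ vanishes $2$-locally.

Assume that $h_4\circ\varphi\circ i_3$ is divisible by $2$. Then $\varphi\circ i_3\equiv\lambda(\epsilon_7)$ modulo $2\pi_3(\G_4)$. Composing with $\eta_3$ and using Lemma~\ref{lemma:8.2}, we get
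\[
\varphi\circ i_3\circ\eta_3=\lambda(\epsilon_7\circ\eta_7)\neq0.
\]
This is impossible, since $i_3\circ\eta_3\in\pi_4(G)=0$. Hence $h_4\circ\varphi$ is an isomorphism on $\pi_3$. By Lemma~\ref{lemma:8.3}, it is a homotopy equivalence. As $\partial_4\circ h_4$ is null homotopic, so is $\partial_4$. This contradicts Proposition~\ref{proposition:1.3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.2}]
The ``if'' parts follow by the argument of \cite[Lemma 3.1]{th-sp2}. Let $2^a$ be the $2$-part of the order of $\langle i_3,1\rangle$, as given by Propositions~\ref{proposition:1.3}--\ref{proposition:1.5}. If $(k,2^a)=(k',2^a)$, then $k'\equiv uk$ modulo $2^a$ for an odd integer $u$. So, $2$-locally, $\partial_{k'}$ is the composite of $\partial_k$ with the $u$-th power map of $\Omega_0^3G$. This power map is a $2$-local homotopy equivalence, and hence $\G_k\simeq_{(2)}\G_{k'}$.

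The ``only if'' parts of (2) and (3) follow from Proposition~\ref{proposition:8.1}. For (1), the same proposition shows that the $2$-local homotopy type of $\G_k$ determines $(k,4)$. If $(k,4)=4$, then $\G_k$ is $2$-locally equivalent to $\G_4$ or $\G_0$ according as $(k,8)$ is $4$ or $8$. Proposition~\ref{proposition:8.4} separates these two cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
If $(k,m)=(k',m)$, then Theorem~\ref{theorem:1.6} and \cite[Lemma 3.1]{th-sp2} give $\G_k\simeq_{(p)}\G_{k'}$ for every $p$. Conversely, we must show that the $p$-local homotopy type of $\G_k$ determines the $p$-part of $(k,m)$. For $p=2$, this is Proposition~\ref{proposition:1.2}. Let $p$ be odd. For $SU(4)$, it is the case $n=4$ of the classification in \cite{th-odd}, which applies to $SU(n)$ for $n\leq(p-1)^2+1$. For $Sp(3)$, it follows from Proposition~\ref{proposition:8.1}. For $Spin(7)$, it follows from the case of $Sp(3)$, since the equivalence of \cite{friedlander} identifies the two families of gauge groups $p$-locally \cite{kk}.
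\end{proof}

\begin{thebibliography}{99}
\bibitem{adams} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.
\bibitem{bott} R. Bott, \emph{A note on the Samelson product in the classical groups}, Comment. Math. Helv. \textbf{34} (1960), 249--256.
\bibitem{cs} M. C. Crabb and W. A. Sutherland, \emph{Counting homotopy types of gauge groups}, Proc. London Math. Soc. \textbf{81} (2000), 747--768.
\bibitem{cutler} T. Cutler, \emph{The homotopy types of $Sp(3)$-gauge groups}, Topology Appl. \textbf{236} (2018), 44--58.
\bibitem{ct} T. Cutler and S. Theriault, \emph{The homotopy types of $SU(4)$-gauge groups}, arXiv:1909.04643.
\bibitem{friedlander} E. M. Friedlander, \emph{Exceptional isogenies and the classifying spaces of simple Lie groups}, Ann. of Math. \textbf{101} (1975), 510--520.
\bibitem{gottlieb} D. H. Gottlieb, \emph{Applications of bundle map theory}, Trans. Amer. Math. Soc. \textbf{171} (1972), 23--50.
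\bibitem{hk} H. Hamanaka and A. Kono, \emph{Unstable $K^1$-group and homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 149--155.
\bibitem{james} I. M. James, \emph{The topology of Stiefel manifolds}, London Math. Soc. Lecture Note Ser. 24, Cambridge Univ. Press, 1976.
\bibitem{kameko} M. Kameko, \emph{The $2$-local homotopy types of $G_2$-gauge groups}, arXiv preprint, December 2025.
\bibitem{kk} D. Kishimoto and A. Kono, \emph{On the homotopy types of $\mathrm{Sp}(n)$ gauge groups}, Algebr. Geom. Topol. \textbf{19} (2019), 491--502.
\bibitem{ktt} D. Kishimoto, S. Theriault and M. Tsutaya, \emph{The homotopy types of $G_2$-gauge groups}, Topology Appl. \textbf{228} (2017), 92--107.
\bibitem{kono} A. Kono, \emph{A note on the homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{117} (1991), 295--297.
\bibitem{lang} G. E. Lang, \emph{The evaluation map and EHP sequences}, Pacific J. Math. \textbf{44} (1973), 201--210.
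\bibitem{miller} H. Miller, \emph{Stable splittings of Stiefel manifolds}, Topology \textbf{24} (1985), 411--419.
\bibitem{mimura} M. Mimura, \emph{The homotopy groups of Lie groups of low rank}, J. Math. Kyoto Univ. \textbf{6} (1967), 131--176.
\bibitem{mt} M. Mimura and H. Toda, \emph{Homotopy groups of $SU(3)$, $SU(4)$ and $Sp(2)$}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 217--250.
\bibitem{rea} S. Rea, \emph{Homotopy types of $\mathrm{Spin}^c(n)$-gauge groups over $S^4$}, arXiv:2107.06000.
\bibitem{so} T. So, \emph{Homotopy types of $SU(n)$-gauge groups over non-spin $4$-manifolds}, J. Homotopy Relat. Struct. \textbf{14} (2019), 787--811.
\bibitem{sutherland} W. A. Sutherland, \emph{Function spaces related to gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{121} (1992), 185--190.
\bibitem{th-sp2} S. Theriault, \emph{The homotopy types of $Sp(2)$-gauge groups}, Kyoto J. Math. \textbf{50} (2010), 591--605.
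\bibitem{th-odd} S. Theriault, \emph{Odd primary homotopy types of $\mathrm{SU}(n)$-gauge groups}, Algebr. Geom. Topol. \textbf{17} (2017), 1131--1150.
\bibitem{toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud. 49, Princeton Univ. Press, 1962.
\end{thebibliography}

\end{document}
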